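\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\dimRok}{\dim_{\mathrm{Rok}}}
\newcommand{\ca}{$C^*$-algebra}

\title[Decomposition rank of partial crossed products]
{Decomposition rank of crossed products by partial actions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
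We prove that the decomposition rank of the crossed product of a separable \ca\ $A$
by a partial action of a finite group is either infinite or at most $\dimnuc(A)+1$.
The additive constant is optimal. The second alternative holds for every unital
partial action with finite Rokhlin dimension on an algebra of finite decomposition
rank, so the known multiplicative estimates can be replaced by one that involves
neither the group nor the Rokhlin dimension. For non-unital partial actions the first
alternative can occur, already in Rokhlin dimension one.

The main step has no dynamics in it: a finite decomposition rank exceeds the
dimension of the commutative subquotients by at most one. We also remove the order
of the group from the known estimate for nuclear dimension.
\end{abstract}

\maketitle

\section{Introduction}

A partial action $\alpha$ of a group $G$ on a \ca\ $A$ consists of ideals $A_g$ and
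isomorphisms $\alpha_g\colon A_{g^{-1}}\to A_g$ such that $\alpha_1=\mathrm{id}_A$
and $\alpha_{gh}$ extends $\alpha_g\circ\alpha_h$. It is \emph{unital} if every $A_g$
is unital. Such systems appear whenever an action is restricted to an ideal that is
not invariant; see \cite{Exe} for the general theory. It is natural to ask how the
decomposition rank \cite{KW} and the nuclear dimension \cite{WZ} of
$A\rtimes_\alpha G$ depend on those of $A$.

For finite groups, the main tool has been Rokhlin dimension. Hirshberg, Winter and
Zacharias \cite{HWZ} proved for global actions that
\begin{equation}\label{eq:HWZ}
\dr(A\rtimes_\alpha G)\leq(\dimRok(\alpha)+1)(\dr(A)+1)-1,
\end{equation}
and similarly for nuclear dimension. Abadie, Gardella and Geffen \cite{AGG} extended
Rokhlin dimension to partial actions. Their Theorem~B states that if
$\dimRok(\alpha)<\infty$, then finiteness of either dimension passes to the crossed
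product and to the fixed point algebra $A^\alpha$, with the estimate
\[
\dr(A\rtimes_\alpha G)\leq(|G|-1)(\dimRok(\alpha)+1)(\dr(A)+1)+\dr(A)
\]
and its analogue for $\dimnuc$. For unital partial actions, they recover the global
estimates. The case of commutative $A$ is studied in \cite{Gef}.

Our main result is an additive estimate in which $G$ and $\dimRok(\alpha)$ do not
appear.

\begin{thmintro}\label{A}(Theorem~\ref{thm:main})
Let $\alpha$ be a partial action of a finite group $G$ on a separable \ca\ $A$. Then
either $\dr(A\rtimes_\alpha G)=\infty$ or
\[
\dr(A\rtimes_\alpha G)\leq\dimnuc(A)+1\leq \dr(A)+1.
\]
The second alternative holds if $\dimRok(\alpha)$ and $\dr(A)$ are finite and, in
addition, $\alpha$ is unital or $A$ is an AF-algebra.
\end{thmintro}

The constant cannot be lowered, even for global actions of finite Rokhlin dimension
(Example~\ref{eg:sharp}). We have not been able to decide whether $\dimnuc(A)+1$ can
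be replaced by $\max\{\dimnuc(A),1\}$.

Some additional hypothesis is needed in the last sentence of Theorem~\ref{A}.

\begin{thmintro}\label{B}(Examples~\ref{eg:dr} and~\ref{eg:fix})
There is a partial action of $\mathbb Z_2$ with $\dimRok\leq1$ on a unital \ca\ of
decomposition rank at most $2$ whose crossed product has infinite decomposition rank.
There is also one on a unital commutative AF-algebra whose fixed point algebra has
infinite nuclear dimension.
\end{thmintro}

Thus the assertions of \cite[Theorem~B]{AGG} on decomposition rank and on fixed point
algebras fail for general partial actions. The assertion on the nuclear dimension of
the crossed product is correct, and it holds with the global estimate.

\begin{thmintro}\label{C}(Theorem~\ref{thm:towers})
For every partial action $\alpha$ of a finite group $G$ on a separable \ca\ $A$,
\[
\dimnuc(A\rtimes_\alpha G)\leq(\dimRok(\alpha)+1)(\dimnuc(A)+1)-1.
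\]
\end{thmintro}

Theorem~\ref{A} rests on a general fact. Write $\cd(B)$ for the supremum of the
dimensions of the spectra of commutative quotients of hereditary subalgebras of $B$.
This obstruction to small dimension also appears in \cite[Problem~LXXXI]{STW}.

\begin{thmintro}\label{D}(Theorem~\ref{thm:general})
If $B$ is a separable \ca\ with finite decomposition rank, then
\[
\cd(B)\leq\dimnuc(B)\leq\dr(B)\leq\cd(B)+1.
\]
\end{thmintro}

The closest earlier results treat two extreme cases: subhomogeneous algebras
\cite{Win}, and algebras that absorb the Jiang--Su algebra $\ZZ$ or have no elementary
subquotients \cite{MS,TW,BBSTWW,OAI2}. Our proof separates a general algebra
approximately into a part of each kind, and then joins the two parts with one extra
colour. It uses the Kirchberg--R\o rdam character criterion, proved in the recent
preprint \cite{OAI1} and stated below as Theorem~\ref{thm:KR}. Theorems~\ref{B}
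and~\ref{C} do not depend on that preprint.

Several devices are borrowed. Lemma~\ref{lma:union} is a noncommutative form of the
saturated unions of \cite{BD}. Lemmas~\ref{lma:cones} and~\ref{lma:central} follow
ideas from \cite{WZ} and \cite{RT}. The use of positive elements of $\ZZ$ with full
spectrum as colours comes from \cite{BBSTWW} and the work leading to it.

\section{Colours}

All \ca s are separable, except for those built from sequences. We write
$a\approx_\ep b$ for $\|a-b\|\leq\ep$, and $\Her(a)$ for the hereditary subalgebra
generated by $a\geq0$. Order zero maps are completely positive. We use their structure
theorem and functional calculus \cite{WZ0}, and the projectivity of cones over finite
dimensional algebras \cite{Lor}, without further mention. Set
$g_\gamma(s)=\min\{1,s/\gamma\}$. If $\varphi$ has order zero and
$\bar\varphi=g_\gamma(\varphi)$, then
\begin{equation}\label{eq:bar}
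\varphi(1)b\approx_\ep\varphi(a)\approx_\ep b\varphi(1)
\quad\text{implies}\quad
\bar\varphi(1)b\approx_{\ep/\gamma}\bar\varphi(a)\approx_{\ep/\gamma}b\bar\varphi(1).
\end{equation}

We set $C_\infty=\ell^\infty(C)/c_0(C)$, and $F(C)=C_\infty\cap C'$ for unital $C$.
For a strictly increasing map $\sigma\colon\mathbb N\to\mathbb N$ and
$x=(x_k)_k\in C_\infty$, put $x^\sigma=(x_{\sigma(k)})_k$. A statement holds
\emph{for fast $\sigma$} if it holds for all $\sigma$ dominating some fixed function.
For instance, if $D\subseteq F(C)$ and $S\subseteq C_\infty$ are separable, then
$D^\sigma$ commutes with $S$ for fast $\sigma$.

A \emph{diagonal argument} is the following. Suppose that the $i$-th of a sequence of
uniformly bounded families in $C_\infty$ satisfies, up to $1/i$, the first $i$ of
countably many conditions that can be tested on coordinates. Taking a late coordinate
from each family gives a family that satisfies all the conditions exactly. Elements
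common to all the families can be kept fixed, by letting $i$ grow slowly with the
coordinate.

\begin{df}
Let $C$ be unital, let $X\subseteq C$ be finite, and let $\ep>0$. We call $c\in C_+$
an \emph{$(X,\ep)$-colour} if there are a finite dimensional algebra $F$, an order
zero map $\varphi\colon F\to C$, and elements $a_b\in F$ such that
\[
\varphi(1)\approx_\ep c\quad\text{and}\quad
\varphi(1)b\approx_\ep\varphi(a_b)\approx_\ep b\varphi(1)\quad\text{for all }b\in X.
\]
Let $S\subseteq C$ be a unital subalgebra. A positive element of $C_\infty$ is a
\emph{colour for $S$} if, for every finite $X\subseteq S$ and $\ep>0$, almost all of
its coordinates are $(X,\ep)$-colours. When $S=C$, we just say \emph{colour}.
\end{df}

Colours for $S$ commute with $S$. They form a closed set, which is invariant under
positive scalars, reindexing, the functions $g_\gamma$, and conjugation by unitaries
in $C_\infty\cap S'$. By projectivity, an $(X,\ep)$-colour in the algebra $C_\infty$,
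with $X\subseteq C$, has almost all coordinates $(X,2\ep)$-colours.

\begin{lma}\label{lma:down}
Let $C$ be unital.
\begin{enumerate}
\item If $\varphi\colon F\to C$ has order zero and $F$ is finite dimensional, then
there is a unital completely positive map $\psi\colon C\to F$ such that
$\varphi(1)b\approx_\ep\varphi(a)$ implies $\varphi\psi(b)\approx_\ep\varphi(a)$.
\item Let $c$ be a colour for $S$. Then there are order zero maps
$\varphi_k\colon F_k\to C$, with $F_k$ finite dimensional, and a unital homomorphism
$\Psi\colon S\to\mathbf F=\prod F_k/\bigoplus F_k$, such that the induced map
$\Phi\colon\mathbf F\to C_\infty$ satisfies $\Phi(1)=c$ and
\[
\Phi(a)b=\Phi(a\Psi(b)),\qquad b\Phi(a)=\Phi(\Psi(b)a)
\qquad(a\in\mathbf F,\ b\in S).
\]
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $\lambda_\beta$ be the norm of $\varphi$ on the matrix summand $F_\beta$; we
may assume $\lambda_\beta>0$. There is a unital homomorphism
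$C^*(1,\varphi(F))\to F_\beta$ with $\varphi(a)\mapsto\lambda_\beta a_\beta$. Let
$\psi_\beta\colon C\to F_\beta$ be a completely positive extension. Its multiplicative
domain contains $\varphi(F)$, so $\varphi(1)b\approx_\ep\varphi(a)$ gives
$\lambda_\beta\psi_\beta(b)\approx_\ep\lambda_\beta a_\beta$. Thus
$\psi=\bigoplus\psi_\beta$ works. For contractions $b'$ we also get
$\psi_\beta(bb')\approx_{2\ep/\lambda_\beta}\psi_\beta(b)\psi_\beta(b')$.

(2) Choose $\varphi_k$ witnessing that $c_k$ is an $(X_k,\ep_k)$-colour, where
$\ep_k\to0$ and the $X_k$ increase to a dense subset of $S$. Discard the summands with
$\lambda_\beta\leq\ep_k^{1/2}$. The maps from (1) then induce a homomorphism $\Psi$
with $\Phi\Psi(b)=cb=bc$. Multiply this identity by the image of $a$ under the
supporting homomorphism of $\Phi$.
\end{proof}

\begin{prop}\label{prop:char}
A unital \ca\ $B$ has $\dr(B)\leq r$ if and only if $1\in B_\infty$ is a sum of $r+1$
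colours.
\end{prop}

\begin{proof}
If $\dr(B)\leq r$, a sequence of approximations gives completely positive contractions
$\Psi\colon B\to\mathbf F_0\oplus\dots\oplus\mathbf F_r$ and
$\Phi\colon\bigoplus\mathbf F_j\to B_\infty$ with $\Phi\Psi=\mathrm{id}_B$, where
$\Phi|_{\mathbf F_j}$ is induced by order zero maps. By the Schwarz inequality,
$\Psi(B)$ lies in the multiplicative domain of $\Phi$. So $h_j=\Phi(1_{\mathbf F_j})$
satisfies $h_jb=\Phi(1_{\mathbf F_j}\Psi(b))=bh_j$. The $h_j$ are therefore colours
with sum $1$. The converse follows from Lemma~\ref{lma:down}(1) after a small rescaling.
\end{proof}

A sum of two colours is usually not a colour. It is one when the second is much finer
than the first.

\begin{lma}\label{lma:union}
Let $S_0\subseteq S\subseteq C$ be unital inclusions. Let $c\in S_\infty$ be a colour
for $S_0$, let $c'\in C_\infty$ be a colour for $S$, and let
$d\in(C_\infty\cap S')_+$. Then $c\,d^\sigma+(c')^\sigma$ is a colour for $S_0$, for
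fast $\sigma$.
\end{lma}

\begin{proof}
We work with one coordinate of $c$ at a time. Let $X\subseteq S$ be a finite set of
contractions, let $\gamma\in(0,1)$, and let $\varphi\colon F\to S$ be an order zero map
with $\varphi(1)b\approx_{\gamma^2}\varphi(a_b)\approx_{\gamma^2}b\varphi(1)$ for
$b\in X$. Put $h=\varphi(1)$. It suffices to show that almost all coordinates of
$hd+c'$ are $(X,\kappa\gamma)$-colours, where $\kappa$ depends only on bounds for
$\|h\|$, $\|d\|$ and $\|c'\|$.

Take $\Phi=(\varphi_k)_k$ and $\Psi$ for $c'$ as in Lemma~\ref{lma:down}(2), and set
$\bar\varphi=g_\gamma(\varphi)$. Lift $\Psi\varphi$ to order zero maps $F\to F_k$. Let
$p_k$ be the spectral projection for $(\gamma,\infty)$ of the image of $1$ under the
$k$-th lift. Set $p=(p_k)_k$ and $q=1-p$. Then $p$ commutes with $\Psi\bar\varphi(F)$,
and
\[
\Psi(\bar\varphi(1))p=p,\qquad q\,\Psi((h-\gamma)_+)=0 .
\]
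Put $e=(h-\gamma)_+d+\Phi(p)$. By Lemma~\ref{lma:down}(2), this positive element
commutes with $\bar\varphi(F)$ and satisfies $\bar\varphi(1)e=e$ and $e\Phi(q)=0$. Hence
\[
F\oplus q\mathbf Fq\to C_\infty,\qquad (a,a')\mapsto e\bar\varphi(a)+\Phi(a'),
\]
has order zero. It sends the unit to $(h-\gamma)_+d+c'$.

Let $b\in X$. By \eqref{eq:bar}, both $eb$ and $be$ are within $\gamma\|e\|$ of
$e\bar\varphi(a_b)$. Also
\[
q\Psi(b)p=q\Psi(b\bar\varphi(1))p\approx_\gamma q\Psi(\bar\varphi(a_b))p=0,
\]
and likewise $p\Psi(b)q\approx_\gamma0$. So both $\Phi(q)b$ and $b\Phi(q)$ are within
$\gamma\|c'\|$ of $\Phi(q\Psi(b)q)$.

It remains to pass to coordinates. Let $\varphi_k'$ be the restriction of $\varphi_k$
to $q_kF_kq_k$, and let $z_k=\varphi_k(q_k)$. Since $e\Phi(q)=0$, the map
$e\bar\varphi$ lifts to order zero maps $F\to\Her((\gamma-z_k)_+)$. Their ranges are
orthogonal to that of $(\varphi_k'-\gamma)_+$, which is within $\gamma$ of
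$\varphi_k'$. The direct sums are the required maps.
\end{proof}

\section{Commutative subquotients and the Jiang--Su algebra}

\begin{df}
The \emph{commutative dimension} $\cd(B)\in\{0,1,\dots,\infty\}$ of a \ca\ $B$ is the
supremum of the covering dimensions of the character spaces of its hereditary
subalgebras.
\end{df}

We have $\cd(B)\leq\dimnuc(B)\leq\dr(B)$, since nuclear dimension does not increase
under passage to hereditary subalgebras and quotients \cite{WZ}.

In this section and the next, $B$ is unital with $\dr(B)\leq r<\infty$, and $t=\cd(B)$.
A \emph{partial partition} is a tuple $(c_0,\dots,c_t)$ of colours in $B_\infty$ with
$\sum c_j\leq1$. Its \emph{remainder} is $x=1-\sum c_j$.

\begin{rem}\label{rem:ops}
Let $(c_j)$ and $(c_j')$ be partial partitions with remainders $x$ and $x'$. By
Lemma~\ref{lma:union}, for fast $\sigma$ the elements $c_j(x')^\sigma+(c_j')^\sigma$
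form a partial partition with remainder $x(x')^\sigma$. Convex combinations of $(c_j)$
and $((c_j')^\sigma)$ are also partial partitions.
\end{rem}

Our goal is a partial partition whose remainder carries a central copy of $\ZZ$. We
proceed in three steps:
\begin{itemize}
\item[Step 1:] dominate the remainder by central cones over $M_2$;
\item[Step 2:] arrange that these cones commute with $x$ and $c_0$;
\item[Step 3:] multiply many copies and apply the character criterion.
\end{itemize}

\begin{lma}\label{lma:typeI}
Let $d\in B_+$, and let $J$ be the commutator ideal of $\Her(d)$. There is a partial
partition whose remainder satisfies $xd\in J_\infty$.
\end{lma}

\begin{proof}
Let $U$ and $V$ be the ideals of $B$ generated by $d$ and $J$, and put $u=d^{1/2}$.
Since $V\cap\Her(d)=J$ and $x$ will be central, it is enough to arrange
$xu\in V_\infty$. The algebra $U/V$ is Morita equivalent to $\Her(d)/J=C_0(Y)$, where
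$\dim Y\leq t$. It is thus a continuous $C_0(Y)$-algebra with fibres $\mathcal K(H_y)$.
Let $\pi_y$ be the corresponding irreducible representation of $B$.

Fix a finite set $X\subseteq B$ and $\ep>0$. The algebra $B$ is strongly quasidiagonal
\cite[Theorem~5.3]{KW}. So for each $y$ there is a finite rank projection $P$ on $H_y$
with $\|(1-P)\pi_y(u)\|<\ep$ and $\|[P,\pi_y(b)]\|<\ep$ for $b\in X$. Lift the
inclusion of $P\mathcal K(H_y)P$ to a homomorphism $\iota$ into the restriction of
$U/V$ to a compact neighbourhood of $y$. With $a_b=P\pi_y(b)P$, and after shrinking the
neighbourhood, we have there
\[
\iota(1)b\approx_\ep\iota(a_b)\approx_\ep b\iota(1)\quad\text{and}\quad
\iota(1)u\approx_\ep u .
\]
Choose finitely many functions $f_i\in C_c(Y)_+$ subordinate to such neighbourhoods,
with $\sum f_i\leq1$ and $\sum f_i=1$ on $\{y:\|\pi_y(u)\|\geq\ep\}$. Since
$\dim Y\leq t$, we may choose them to fall into $t+1$ families, each with pairwise
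disjoint supports. The direct sum of the maps $f_i\iota_i$ in the $j$-th family is an
order zero map into $B/V$. The images of the units are $(X,\ep)$-colours, and their sum
$w\leq1$ satisfies $wu\approx_\ep u$ in $B/V$.

Lift these maps to order zero maps $\varphi_j$ into $B$. Let $e\in F(B)$ come from a
quasicentral approximate unit of $V$, so that $\|(1-e)b\|=\|b+V\|$ for $b\in B$. The
elements $c_j=(1-e)\varphi_j(1)$ are $(X,\ep)$-colours in $B_\infty$ with
$\sum c_j\leq1$, and $(1-\sum c_j)u$ is within $\ep$ of $V_\infty$. A diagonal argument
finishes the proof.
\end{proof}

By a \emph{cone} in a \ca\ we mean a contractive order zero map from $M_2$ into it.

\begin{lma}\label{lma:cones}
Let $J$ be a hereditary subalgebra of $B$ with no characters. For every positive
contraction $z\in J$ and $\ep>0$, there are $2(r+1)$ cones $\theta_l$ in $J$ with
$z\leq\sum_l\theta_l(1)+\ep$.
\end{lma}

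\begin{proof}
By \cite[Propositions~3.8 and~5.1]{KW}, the algebra $J$ has $r$-decomposable
approximations $(F_k,\psi_k,\varphi_k)$ with $\psi_k$ asymptotically multiplicative.
The components of $\psi_k$ in the commutative summands of $F_k$ induce a homomorphism
from $J$ to a commutative algebra, which must vanish. We may therefore discard these
summands. The unit of a matrix algebra of size at least two is dominated by the sum of
the images of $1$ under two homomorphisms from $M_2$. Now use
$\varphi_k\psi_k(z)\leq\varphi_k(1)$.
\end{proof}

\begin{lma}\label{lma:central}
Let $X\subseteq B$ be finite and $\ep>0$. There are finite sets
$\Lambda_0,\dots,\Lambda_r$, positive contractions $d_\beta\in B$ for
$\beta\in\Lambda_i$, and homomorphisms
$\rho_i\colon\bigoplus_{\beta\in\Lambda_i}\Her(d_\beta)\to B$, such that:
\begin{enumerate}
\item $\|[\rho_i(z),b]\|\leq\ep\|z\|$ for all $z$ and all $b\in X$;
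\item $\sum_i\rho_i((d_\beta)_\beta)\approx_\ep1$;
\item $\rho_i(z)$ is a finite sum of terms $vz_\beta v^*$, with fixed $v\in B$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\gamma>0$ be small. By Proposition~\ref{prop:char}, there are order zero maps
$\varphi_i\colon F_i\to B$ with $\sum\varphi_i(1)\approx_{\gamma^2}1$ that witness
$(X,\gamma^2)$-colours. Let $\Lambda_i$ index the summands of $F_i$, with matrix units
$e^\beta_{ab}$. With $\bar\varphi_i=g_\gamma(\varphi_i)$, set
\[
d_\beta=(\varphi_i(e_{11}^\beta)-\gamma)_+,\qquad
\rho_i(z)=\sum_{\beta,a}\bar\varphi_i(e_{a1}^\beta)\,z_\beta\,\bar\varphi_i(e_{1a}^\beta).
\]
The range of $\rho_i$ commutes with $\bar\varphi_i(F_i)$, and $\bar\varphi_i(1)$ acts
as a unit on it. So (1) follows from \eqref{eq:bar}. For (2), note that
$\rho_i((d_\beta)_\beta)=(\varphi_i(1)-\gamma)_+$.
\end{proof}

We apply $\rho_i$ to sequences coordinatewise. By (3), we have $\rho_i(yz)=y\rho_i(z)$
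for $y\in F(B)$. Put $L=2(r+1)^2$.

\begin{prop}\label{prop:step1}
There are a partial partition with remainder $x$ and $L$ cones $\Theta_l$ in $F(B)$ with
$x\leq\sum_l\Theta_l(1)$.
\end{prop}

\begin{proof}
Given $X$ and $\ep$, apply Lemma~\ref{lma:central}. Let $J_\beta$ be the commutator
ideal of $\Her(d_\beta)$; it has no characters. By Lemma~\ref{lma:typeI} and
Remark~\ref{rem:ops}, there is a partial partition with $xd_\beta\in(J_\beta)_\infty$
for all $\beta$. Lemma~\ref{lma:cones}, applied in each coordinate, gives $2(r+1)$ cones
$\theta_{\beta,l}$ in $(J_\beta)_\infty$ with $xd_\beta\leq\sum_l\theta_{\beta,l}(1)$.
The $L$ cones $\rho_i\circ\bigoplus_\beta\theta_{\beta,l}$ commute with $X$ up to $\ep$,
and the images of $1$ add up to at least $x-\ep$. Now use a diagonal argument.
\end{proof}

The cones just obtained need not commute with $x$. We correct this by averaging.

\begin{prop}\label{prop:step2}
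There are a partial partition with $c_0x=xc_0$ and $4L$ cones $\Theta_l$ in $F(B)$ that
commute with $c_0$ and $x$ and satisfy $x\leq\sum_l\Theta_l(1)$.
\end{prop}

\begin{proof}
\textbf{Claim 1:} \emph{there is a partial partition with $c_0x=xc_0$ and the following
property. If $\phi$ is a state on $B_\infty$ that is an ultralimit of states of $B$,
and $\phi(x)>0$, then $\phi(\Theta(1))>0$ for some cone $\Theta$ in $F(B)$ that
commutes with $c_0$ and $x$.}

For $M\in\mathbb N$, take $M$ successively faster, mutually commuting copies of the
data in Proposition~\ref{prop:step1}, with cones $\Theta_{i,l}$. By
Remark~\ref{rem:ops}, the average $(\bar c_j)$ of the $M$ partial partitions is a
partial partition. Its remainder satisfies
$\bar x\leq\frac1M\sum_{i,l}\Theta_{i,l}(1)$. The commutator of $\bar c_0$ with
$\bar x$ has norm at most $2/M$. So do the commutators of either of them with the image
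of a contraction under any $\Theta_{i,l}$.

Lift the cones, and form a diagonal sequence whose $M$-th coordinate is a late
coordinate of the $M$-th average. This gives $(c_j)$ and $x$. Any choice of one lifted
cone for each $M$ defines a cone in $F(B)$ commuting with $c_0$ and $x$. Given states
$\phi_M$, choose for each $M$ the cone on whose unit $\phi_M$ is largest. Then
$\phi(\Theta(1))\geq\phi(x)/L$, which proves the claim.

\medskip
Fix this partial partition. Given $X$ and $\ep$, apply Lemma~\ref{lma:central}. Choose
a finite partition of unity on $[0,1]^2$ by functions whose supports have diameter at
most $\ep$, and which fall into four classes of pairwise orthogonal functions.
Evaluating at $(c_0,x)$ gives elements $f_s\in F(B)$.

Fix $\beta$ and $s$, and lift $f_s$ to positive contractions $f_{s,k}$. Set
\[
h_k=(d_\beta^{1/2}f_{s,k}d_\beta^{1/2}-\ep)_+,\qquad
h_{\beta,s}=(h_k)_k=(d_\beta f_s-\ep)_+ .
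\]
Let $J_k$ be the commutator ideal of $\Her(h_k)$. The element $g_\ep(d_\beta f_s)$ acts
as a unit on $\prod\Her(h_k)/\bigoplus\Her(h_k)$, so this algebra is contained in
$\Her(f_s)\cap\Her(d_\beta)_\infty$.

\textbf{Claim 2:} \emph{$xh_{\beta,s}$ belongs to $\prod J_k/\bigoplus J_k$.}

This element is represented by $h_k^{1/2}x_kh_k^{1/2}$. If the claim fails, then along
a subsequence there are characters of $\Her(h_k)$ that are bounded below on these
elements. They extend to irreducible representations $\pi_k$ of $B$ in which
$\pi_k(h_k)$ has rank one. Let $\xi_k$ be a unit vector in its range. In an
ultraproduct $\pi$ of these representations, $\pi(h_{\beta,s})$ has range
$\mathbb C\xi$, where $\xi=(\xi_k)_k$, and $\langle\pi(x)\xi,\xi\rangle>0$.

A cone in $F(B)$ that commutes with $c_0$ and $x$ commutes with $h_{\beta,s}$. It
therefore leaves $\mathbb C\xi$ invariant. It vanishes there, because every order zero
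map $M_2\to\mathbb C$ is zero. This contradicts Claim~1.

\medskip
By Claim~2 and Lemma~\ref{lma:cones}, there are $2(r+1)$ cones $\theta_{\beta,s,l}$ in
$\Her(f_s)\cap\Her(d_\beta)_\infty$ with
$xh_{\beta,s}\leq\sum_l\theta_{\beta,s,l}(1)$. For each $i$, each $l$ and each class
$\mathcal S$, put
\[
\Theta_{i,l,\mathcal S}=\sum_{s\in\mathcal S}\rho_i\circ
\bigoplus_{\beta\in\Lambda_i}\theta_{\beta,s,l}.
\]
The $s$-th term takes values in $\Her(f_s)$, by Lemma~\ref{lma:central}(3). These
algebras are orthogonal for $s\in\mathcal S$, and on each of them $c_0$ and $x$ act as
scalars up to $\ep$. So we have $4L$ cones, which commute with $X$, $c_0$ and $x$ up
to $2\ep$. Since $\sum_sh_{\beta,s}\approx_{4\ep}d_\beta$, the images of $1$ add up to
at least $x-(4r+5)\ep$. A diagonal argument that keeps $(c_j)$ fixed completes the
proof.
\end{proof}

The following answers a question of Kirchberg and R\o rdam \cite{KR}.

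\begin{thm}\label{thm:KR}(\cite[Theorem~1.1]{OAI1})
Let $D$ be a nonzero unital separable \ca, and let $\omega$ be a free ultrafilter on
$\mathbb N$. Then $D\cong D\otimes\ZZ$ if and only if $D_\omega\cap D'$ has no
characters.
\end{thm}

\begin{prop}\label{prop:step3}
There are a partial partition $(c_0,\dots,c_t)$ with remainder $x$ and an order zero
map $\Gamma\colon\ZZ\to F(B)$ such that $\Gamma(1)=x$ and $\Gamma(\ZZ)$ commutes with
$c_0$.
\end{prop}

\begin{proof}
Write $\ZZ$ as the closure of an increasing union of unital dimension drop algebras
\cite{JS}. Fix one of them, $Z$, and $\ep>0$. By a diagonal argument, it suffices to
find a partial partition $(\tilde c_j)$ with remainder $\tilde x$, and an order zero
map $Z\to F(B)$ that commutes with $\tilde c_0$ and sends $1$ to $(\tilde x-\ep)_+$.

Take the data from Proposition~\ref{prop:step2}. Let $D$ be the unital algebra
generated by $c_0$, $x$ and the cones, so that $c_0$ and $x$ are central in $D$. Let
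$\bar D$ be its quotient by the ideal generated by $(\ep-x)_+$. If $\bar D=0$, then
$x\leq\ep$ and the zero map works. Otherwise $\sum\Theta_l(1)\geq\ep$ in $\bar D$, so
$\bar D$ has no characters.

The central sequence algebra of the infinite maximal tensor power of $\bar D$ contains
a unital image of $\bar D$. By Theorem~\ref{thm:KR}, this tensor power contains $\ZZ$
unitally. Since $Z$ is semiprojective, there is a unital homomorphism
$Z\to\bar D^{\otimes_{\max}R}$ for some $R$.

Take $R$ successively faster commuting copies of all the data. They give a unital
homomorphism $\pi\colon D^{\otimes_{\max}R}\to F(B)$. By Remark~\ref{rem:ops}, they
also give a partial partition
\[
\tilde c_j=\sum_ic_j^{(i)}\prod_{i'>i}x^{(i')},
\qquad\text{with remainder }\ \tilde x=\prod_ix^{(i)} .
\]
Both $\tilde c_0$ and $\tilde x$ commute with the range of $\pi$, and
$(\tilde x-\ep)_+$ annihilates each $(\ep-x^{(i)})_+$. So $(\tilde x-\ep)_+\pi(\cdot)$
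descends to an order zero map on $\bar D^{\otimes_{\max}R}$. Compose it with the
homomorphism from $Z$.
\end{proof}

\section{The estimate for decomposition rank}

We keep the assumptions of the previous section. The next lemma says that a positive
matrix with dense spectrum absorbs perturbations of small relative rank.

\begin{lma}\label{lma:stair}
Let $T\in M_N$ be a positive contraction such that $\mathrm{sp}(T)\cup\{0\}$ has no gap
longer than $\ep$. Let $\mu$ and $\nu$ be contractive order zero maps from $M_N$ to a
unital \ca, with commuting ranges. Then there is a unitary
$u\in C^*(1,\mu(M_N),\nu(M_N))$ with
\[
u\,\nu(T)\,u^*\approx_{3\ep}(1-\mu(e_{11}))\,\nu(T).
\]
\end{lma}

\begin{proof}
For $s\in[0,1]$, set $a(s)=(1-se_{11})\otimes T\in M_N\otimes M_N$. Then
$0\leq a(s)\leq a(0)$, and $a(0)-a(s)$ has rank at most $N$. Each eigenvalue of $T$ is
repeated $N$ times in $a(0)$. By Weyl's inequalities, the ordered eigenvalues of $a(s)$
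and $a(0)$ differ by at most $\ep$.

A path of self-adjoint matrices can be perturbed to have simple spectrum. So there is
a continuous path of unitaries $w(s)$ such that $w(s)a(s)w(s)^*$ is within $\ep$ of the
diagonal matrix of ordered eigenvalues of $a(s)$. Put $v(s)=w(s)^*w(0)$. Then $v(0)=1$
and $v(s)a(0)v(s)^*\approx_{3\ep}a(s)$.

It suffices to treat the universal pair $\mu(b)=s\,b\otimes1$ and
$\nu(b)=s'\,1\otimes b$ in $C([0,1]^2,M_N\otimes M_N)$. Take
$u(s,s')=v(s\,g_\ep(s'))$. It equals $1$ on both axes, so it lies in the required
algebra. The estimate holds for $s'\geq\ep$ by the above. For $s'\leq\ep$, both sides
are positive of norm at most $\ep$.
\end{proof}

\begin{prop}\label{prop:Zcolour}
Let $\Gamma\colon\ZZ\to F(B)$ be a contractive order zero map, and let $z\in\ZZ$ be a
positive element with spectrum $[0,1]$. Then $\Gamma(z)$ is a colour.
\end{prop}

\begin{proof}
\textbf{Claim:} \emph{for every $N$ there are $m$ and a positive contraction
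$y\in F(B)\otimes M_m$ such that $1-y\otimes e_{11}\in(B\otimes M_m\otimes M_N)_\infty$
is a colour for $B$.}

Write $1=h_1+\dots+h_{r+1}$ as a sum of colours. Applying $g_\gamma$ coordinatewise,
with $\gamma$ tending slowly to zero, we obtain contractive colours $\tilde h_j$ with
$\tilde h_jh_j=h_j$. Let $M=M_{r+2}$, with indices $0,\dots,r+1$. Then
$\tilde h=\sum_j\tilde h_j\otimes e_{jj}$ is a colour for $B$ in $(B\otimes M)_\infty$.
The partial isometry $v=\sum_jh_j^{1/2}\otimes e_{j0}$ satisfies $v^*v=e_{00}$,
$vv^*\perp e_{00}$ and $\tilde hv=v$. Conjugating $\tilde h$ by the symmetry
$v+v^*+1-v^*v-vv^*$ gives a contractive colour $c$ for $B$ with $ce_{00}=e_{00}$.

Let $c'$ be the copy of $c$ in $(B\otimes M^{\otimes(i+1)})_\infty$ that uses the last
matrix factor. It is a colour for $B\otimes M^{\otimes i}$. Apply Lemma~\ref{lma:union}
repeatedly, with $d=1-c'$. We obtain colours $c^{[i]}\in(B\otimes M^{\otimes i})_\infty$
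for $B$ with
\[
0\leq1-c^{[i]}\leq(1-e_{00})^{\otimes i}.
\]
Choose $i$ so that this projection has normalized trace at most $1/N$, and set
$m=(r+2)^i$. After conjugation by a scalar unitary, $(1-c^{[i]})\otimes1_N$ lies under
$1_m\otimes e_{11}$. This proves the claim.

\medskip
Fix a finite set $X\subseteq B$ and $\ep>0$. Let $\tau$ be the trace of $\ZZ$. The
spectral measure of $z$ with respect to $\tau$ has support $[0,1]$. Let $z'\in\ZZ$ be a
positive contraction whose spectral measure is weak$^*$ close enough to that of $z$. By
strict comparison in $\ZZ$ \cite{Ror},
\[
(z-s-\ep)_+\precsim(z'-s)_+\quad\text{and}\quad(z'-s-\ep)_+\precsim(z-s)_+
\quad\text{for all }s\geq0.
\]
In an algebra of stable rank one, such as $\ZZ$, these relations imply that the distance
between the unitary orbits of $z$ and $z'$ is at most $8\ep$ \cite{CE}.

Choose $T\in M_N$ as in Lemma~\ref{lma:stair}, with eigenvalue distribution close to the
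spectral measure of $z$, and apply the claim. The element $(1-y\otimes e_{11})\otimes T$
is a colour for $B$. Apply Lemma~\ref{lma:stair} with $\mu(b)=y\otimes b\otimes1$ and
$\nu(b)=1\otimes1\otimes b$. It shows that $1\otimes T$ is within $3\ep$ of a colour
for $B$. Hence $1\otimes T$ is an $(X,4\ep)$-colour in $B\otimes Q$, where
$Q=M_m\otimes M_N\otimes M_N$.

There are contractive order zero maps $\eta\colon Q\to\ZZ$ with $\tau(\eta(1))$
arbitrarily close to $1$ \cite{Ror}. The spectral measure of $\eta(1\otimes T)$ is then
close to the eigenvalue distribution of $T$. After a unitary conjugation, we may assume
that $\eta(1\otimes T)\approx_{9\ep}z$. The map $B\otimes Q\to B_\infty$ given by
$b\otimes q\mapsto b\,\Gamma(\eta(q))$ is a contractive $B$-bimodule map of order zero.
So $\Gamma(z)$ is an $(X,13\ep)$-colour in $B_\infty$. As $X$ and $\ep$ are arbitrary,
it is a colour.
\end{proof}

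Propositions~\ref{prop:step3} and~\ref{prop:Zcolour} already express $1$ as a sum of
$t+3$ colours. To save one more, we interlace two copies of this decomposition.

\begin{thm}\label{thm:general}
If $B$ is a separable \ca\ with $\dr(B)<\infty$, then $\dr(B)\leq\cd(B)+1$.
\end{thm}

\begin{proof}
Adjoining a unit does not change $\dr$ \cite[Proposition~3.11]{KW}. It adds at most one
point to each character space, so it does not change $\cd$ either. We may thus assume
that $B$ is unital. Take $(c_j)$, $x$ and $\Gamma$ from Proposition~\ref{prop:step3}.

Let $\ep>0$. Choose $N\geq1+1/\ep$, and set $T=\diag(0,\frac1{N-1},\dots,1)$. Let
$\eta\colon M_N\to\ZZ$ be an order zero map of norm one, and put $h=\eta(e_{11})$ and
$z=\eta(T)$. These elements have norm one and are not invertible. Since $\ZZ$ has no
nontrivial projections, both have spectrum $[0,1]$. By Proposition~\ref{prop:Zcolour},
$\Gamma(1-h)$ and $\Gamma(1-z)$ are colours.

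Let $\sigma$ be fast, and set $y=\Gamma(z)^\sigma$. We have
\begin{align*}
1&=c_0^\sigma+\dots+c_t^\sigma+\Gamma(1-z)^\sigma+y,\\
1&=\Gamma(1-h)+c_1+\dots+c_t+\big(c_0+\Gamma(h)\big).
\end{align*}
Multiply the second line by $y$ and substitute it into the first:
\[
1=\big(\Gamma(1-h)y+c_0^\sigma\big)+\sum_{j=1}^t\big(c_jy+c_j^\sigma\big)+w,
\qquad w=\big(c_0+\Gamma(h)\big)y+\Gamma(1-z)^\sigma .
\]
The first $t+1$ terms are colours by Lemma~\ref{lma:union}. By the same lemma, so is
$w_0=c_0y+\Gamma(1-z)^\sigma$. Note that
\[
w_0=x^\sigma-(1-c_0)y,\qquad w=x^\sigma-\big(1-c_0-\Gamma(h)\big)y .
\]

\textbf{Claim:} \emph{$w$ is within $4\ep$ of a colour.}

Define order zero maps $M_N\to F(B)$ by
\[
\mu(b)=\max\{1-c_0,\ep\}^{-1}\,\Gamma(\eta(b)),\qquad \nu(b)=\Gamma(\eta(b))^\sigma .
\]
Since $x\leq1-c_0$, the map $\mu$ is contractive and
$(1-c_0)\mu(e_{11})\approx_\ep\Gamma(h)$. The ranges of $\mu$ and $\nu$ commute with
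each other, with $c_0$, and with $x^\sigma$. Moreover $\nu(T)=y$. The unitary
$u\in F(B)$ given by Lemma~\ref{lma:stair} therefore satisfies
\[
uw_0u^*=x^\sigma-(1-c_0)uyu^*\approx_{3\ep}
x^\sigma-(1-c_0)(1-\mu(e_{11}))y\approx_\ep w .
\]
This proves the claim.

Thus $1$ is within $4\ep$ of a sum of $t+2$ colours, for every $\ep>0$. The theorem
follows from a diagonal argument and Proposition~\ref{prop:char}.
\end{proof}

\section{Structure of the crossed product}

In this section, $\alpha$ is a partial action of a finite group $G$ on a separable
\ca\ $A$. We write $B=A\rtimes_\alpha G=\bigoplus_gB_g$, where $B_g=A_gu_g$ and
$B_1=A$, and we denote the components of $b\in B$ by $b_g$.

\subsection{Commutative dimension}
No hypothesis on $\alpha$ is needed here.

\begin{prop}\label{prop:cd}
We have $\cd(A\rtimes_\alpha G)\leq\cd(A)$.
\end{prop}

\begin{proof}
Let $Y$ be the character space of a hereditary subalgebra of $B$. As in
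Lemma~\ref{lma:typeI}, identify $Y$ with the spectrum of a subquotient $U/V$. Its
points are irreducible representations $\pi\colon B\to\mathcal B(H)$ whose images
contain the compact operators. For $a\in A_+$, let $Y_a$ be the set of $\pi\in Y$ for
which $\pi(\overline{aAa})$ is one dimensional.

\textbf{Claim:} \emph{countably many of the sets $Y_a$ cover $Y$.}

Let $\pi\in Y$. Choose $b\in B$, with as few nonzero components as possible, such that
$\pi(b)$ is nonzero and of finite rank. Some $g$ has $\pi(b_g^*b)\neq0$. Replacing $b$
by $b_g^*b$, we may assume that $\pi(b_1b)\neq0$. For $a\in A$, the element
$b_1ab-bab_1$ has fewer nonzero components than $b$, and its image has finite rank. So
its image is zero. It follows that $\pi(b_1)$ has finite nonzero rank on the
$A$-invariant subspace $\overline{\pi(Ab)H}$. Hence $\pi|_A$ has an irreducible
subrepresentation, on a subspace $H_0$, whose image contains the compact operators.

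The subspaces $\overline{\pi(B_g)H_0}$ span $H$. Each nonzero one carries the
representation induced by the imprimitivity bimodule $B_g$, which is again irreducible
with image containing the compact operators. So $\pi|_A$ is a finite direct sum of such
representations, and they are determined by their kernels. Choose one, $\pi_0$, with
minimal kernel. The intersection of the kernels of the summands inequivalent to $\pi_0$
is not contained in $\ker\pi_0$. It therefore contains a positive element $a$ such that
$\pi_0(a)$ is a rank one projection, and then $\pi\in Y_a$. If $a'\geq0$ and
$\|a-a'\|<1/4$, then also $\pi\in Y_{(a'-1/2)_+}$. The claim follows by separability.

\medskip
We have $\dim\pi(\overline{aAa})\leq1$ if and only if $\pi$ kills all elements
$cbc'-c'bc$ with $c,c'\in\overline{aAa}$ and $b\in B$. So $Y_a$ is locally closed, and
hence $\sigma$-compact. Each $\pi\in Y_a$ determines a character $\chi_\pi$ of
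$\overline{aAa}$. For $c\geq0$, and for $b\in U$ with $\pi(ab)\neq0$, we have
$\chi_\pi(c)=\|\pi(cab)\|/\|\pi(ab)\|$. Thus $\pi\mapsto\chi_\pi$ is continuous.

This map is also finite-to-one. Indeed, $\pi$ is determined by its restriction to
$\overline{aBa}$, which factors through the quotient by the ideal generated by
$\ker\chi_\pi$. In that quotient the image of $\overline{aAa}$ is one dimensional. So
the image of each $\overline{aB_ga}$ has dimension at most one, and the quotient is
finite dimensional.

A continuous map with finite fibres from a compact metrizable space does not lower
dimension, by Hurewicz's theorem. Together with the countable sum theorem (see
\cite{Eng} for both), this gives $\dim Y\leq\cd(A)$.
\end{proof}

\subsection{Finite Rokhlin dimension}
Suppose that $\dimRok(\alpha)\leq d$. From \cite[Definition~2.1]{AGG}, after factoring
elements of $A_g$ as products, we obtain positive contractions
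$f_g^{(j)}\in(A_g)_\infty$, for $g\in G$ and $j=0,\dots,d$, such that
\begin{equation}\label{eq:towers}
bf_h^{(j)}=f_{sh}^{(j)}b,\qquad f_g^{(j)}f_h^{(j)}b=0\ \ (g\neq h),\qquad
\sum_{j,g}f_g^{(j)}b=b
\end{equation}
for all $s\in G$ and $b\in B_s$.

We use the algebra of the Morita enveloping action \cite{Aba},
\[
K=\{(x_{g,h})\in M_{|G|}(B): x_{g,h}\in B_{gh^{-1}}\},
\]
and the homomorphism $\lambda\colon B\to K$ given by $\lambda(b)=(b_{gh^{-1}})_{g,h}$.
Let $K_s$ be the ideal of $K$ generated by the $s$-th diagonal corner. These ideals are
Morita equivalent to $A$, they are permuted by translation of the indices, and their
sum is $K$. Since $B_gB_g^*$ spans $A_g$, the ideal $K_1$ contains $\diag(a_g)_g$
whenever $a_g\in A_g$ for all $g$.

\begin{thm}\label{thm:towers}
If $\dimRok(\alpha)\leq d$, then
\[
\dr(B)+1\leq(d+1)(\dr(K)+1)\quad\text{and}\quad
\dimnuc(B)+1\leq(d+1)(\dimnuc(A)+1).
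\]
\end{thm}

\begin{proof}
Define completely positive maps $\kappa_j\colon K\to B_\infty$ by
\[
\kappa_j(x)=\sum_{g,h}(f_g^{(j)})^{1/2}x_{g,h}(f_h^{(j)})^{1/2}=\sum_{g,h}f_g^{(j)}x_{g,h}.
\]
By \eqref{eq:towers}, we have
$\kappa_j(x)\kappa_j(x')=\sum_{g,h}(f_g^{(j)})^2(xx')_{g,h}$, so $\kappa_j$ has order
zero. Also $\sum_j\kappa_j\circ\lambda=\mathrm{id}_B$, and $\sum_j\kappa_j$ is
contractive, as one sees on an approximate unit. Composing with approximations of $K$
and lifting gives the first inequality, as in \cite{HWZ}.

For the second, fix a finite set $X$ of contractions in $B$ and $\gamma\in(0,1)$. Let
$e\in A$ be a positive contraction with $ebe\approx_{\gamma/2}b$ for $b\in X$. Let
$a_g^{(j)}\in A_g$ be a late coordinate of $ef_g^{(j)}e$. Put
$a_j=\diag(a_g^{(j)})_g\in K_1$, and let $y_j$ be the row with entries
$(a_g^{(j)})^{1/2}$. Then
\[
y_j^*y_j\approx_{\gamma/2}a_j,\qquad
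\sum_jy_j\lambda(b)y_j^*\approx_\gamma b\quad(b\in X).
\]
Set $a_j'=(a_j-\gamma)_+$ and $w_j=y_j\ell(a_j)$, where
$\ell(s)=((s-\gamma)_+/s)^{1/2}$. We have
\[
\tfrac12a_j'\leq w_j^*w_j\leq\tfrac32a_j',\qquad
w_j^*w_j\approx_{\gamma/2}a_j',\qquad \|w_j-y_j\|^2\leq2\gamma .
\]
Let $w_j=v_j|w_j|$ be the polar decomposition. Conjugation by $v_j$ is a homomorphism
from $H_j=\overline{a_j'Ka_j'}$ into $B$, and
$v_j(a_j')^{1/2}\approx_{3\sqrt\gamma}y_j$. As $H_j$ is hereditary in $K_1$, we have
$\dimnuc(H_j)\leq\dimnuc(A)$.

So on $X$ the identity of $B$ is approximated by a sum of $d+1$ maps. Each is the
completely positive contraction $b\mapsto(a_j')^{1/2}\lambda(b)(a_j')^{1/2}$ into $H_j$,
followed by a homomorphism. The second inequality follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $\alpha$ be a partial action of a finite group $G$ on a separable \ca\ $A$.
\begin{enumerate}
\item If $\dr(A\rtimes_\alpha G)<\infty$, then
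$\dr(A\rtimes_\alpha G)\leq\cd(A)+1\leq\dimnuc(A)+1$.
\item If $\alpha$ is unital and $\dimRok(\alpha)$ and $\dr(A)$ are finite, then
\[
\dr(A^\alpha)=\dr(A\rtimes_\alpha G)\leq\dimnuc(A)+1 .
\]
\item If $A$ is an AF-algebra and $\dimRok(\alpha)<\infty$, then
$\dr(A\rtimes_\alpha G)\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines Theorem~\ref{thm:general} and Proposition~\ref{prop:cd}. For the
crossed products in (2) and (3), Theorem~\ref{thm:towers} shows that it is enough to
check that $\dr(K)<\infty$.

If $\alpha$ is unital, then $\diag(1_{A_g})_g$ is a central projection in $K$ and is a
unit for $K_1$. So every $K_s$ is unital, and $K$ is a finite direct sum of summands of
the $K_s$. Hence $\dr(K)\leq\dr(A)$. In this case $A^\alpha$ is Morita equivalent to
the crossed product by \cite[Section~4.3]{AGG}.

If $A$ is an AF-algebra, then $K$ is a finite sum of AF ideals. It is thus an iterated
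extension of AF-algebras, and so is AF.
\end{proof}

\subsection{Examples}

\begin{eg}\label{eg:sharp}
Blackadar \cite{Bla} constructed an action of $\mathbb Z_2$ on the CAR algebra whose
crossed product is not AF. This action has the tracial Rokhlin property \cite{Phi}, and
hence finite Rokhlin dimension \cite{GH}. The algebra has decomposition rank zero, while
the crossed product does not. So the constant $1$ in Theorem~\ref{thm:main} is optimal.
\end{eg}

The last two examples have a common form. Let $I$ be an ideal in each of two unital
\ca s $A'$ and $A''$. Let $\mathbb Z_2=\{1,-1\}$ act partially on $A=A'\oplus A''$ by
flipping $A_{-1}=I\oplus I$. Let $e$ run through an approximate unit of $I$ that is
quasicentral in $A''$. Then
\[
f_1^{(0)}=(1,0),\quad f_{-1}^{(0)}=(0,e),\quad f_1^{(1)}=(0,1-e),\quad f_{-1}^{(1)}=0
\]
are commuting Rokhlin towers, so $\dimRok(\alpha)\leq1$.

\begin{eg}\label{eg:dr}
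Let $Y=\{z\in\mathbb C:1\leq|z|\leq2\}$. Let $T$ be the direct sum of the unilateral
shift and a diagonal operator with spectrum $Y$. Set $E=C^*(1,T)+\mathcal K$, so that
$E/\mathcal K\cong C(Y)$. The polar decomposition of $T$ gives a proper isometry in
$E$. Hence $E$ is not quasidiagonal, and $\dr(E)=\infty$.

Let $I'$ and $I''$ be the preimages in $E$ of the functions that vanish on the inner and
on the outer circle. Set $A'=I'+\mathbb C1$, $A''=I''+\mathbb C1$ and $I=I'\cap I''$.
Both $A'$ and $A''$ are essential extensions, by $\mathcal K$, of the continuous
functions on a disc. By \cite{BDF}, each is generated by $\mathcal K$ and a diagonal
operator. These extensions are therefore quasidiagonal, and $\dr(A)\leq2$ by
\cite[Proposition~6.1]{KW}. However,
\[
A\rtimes_\alpha\mathbb Z_2\cong\begin{pmatrix}A'&I\\ I&A''\end{pmatrix}
\quad\text{contains the ideal}\quad
\begin{pmatrix}I'&I\\ I&I''\end{pmatrix}.
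\]
Since $I'+I''=E$, this ideal is a full hereditary subalgebra of $M_2(E)$. So
$\dr(A\rtimes_\alpha\mathbb Z_2)=\infty$.
\end{eg}

\begin{eg}\label{eg:fix}
Let $q\colon\Omega\to Q$ be a continuous surjection from the Cantor set onto the Hilbert
cube. Choose a sequence $(\omega_k',\omega_k'')$ in
$R=\{(\omega',\omega''):q(\omega')=q(\omega'')\}$ such that every tail is dense in $R$.
Set
\[
Y'=\{(1/k,\omega_k'):k\geq1\}\cup(\{0\}\times\Omega)\subseteq[0,1]\times\Omega,
\]
and define $Y''$ in the same way. These spaces are compact and zero dimensional. Take
$A'=C(Y')$ and $A''=C(Y'')$, with $I=c_0$ supported on the isolated points. Then $A$ is
a commutative AF-algebra.

A pair $(f',f'')$ lies in $A^\alpha$ exactly when
$f'(1/k,\omega_k')=f''(1/k,\omega_k'')$ for all $k$. This forces
$f'(0,\cdot)=f''(0,\cdot)=f\circ q$ for some $f\in C(Q)$, and every $f\in C(Q)$ arises in
this way. So $C(Q)$ is a quotient of $A^\alpha$, and $\dimnuc(A^\alpha)=\infty$.
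\end{eg}

\end{document}
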